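\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,amsfonts}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\FC}{\mathcal{F}\mathcal{C}_b^\infty}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\lip}{lip}
\DeclareMathOperator{\dv}{div}

\begin{document}

\centerline{{\bf Sharp extension theorems for Gaussian Sobolev functions}}
\centerline{{\bf on infinite-dimensional convex domains}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\centerline{{\bf Abstract}}
\vskip .1in

A Gaussian Sobolev function on an infinite-dimensional convex domain may have
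no extension of the same class. We find the exact size of this failure. Every
$H$-open convex set admits a linear extension operator with only a logarithmic
loss of integrability. The loss cannot be reduced on the ball of the classical
Wiener space, and it can be avoided on balls of $2$-smooth spaces. On a convex
compact set, a bounded function from all Sobolev classes may have no BV extension.

\vskip .2in

\section*{Introduction and notation}

This paper determines how much integrability must be given up when a Sobolev
function is extended from a convex set in a space with a Gaussian
measure~$\gamma$ to the entire space.

For bounded convex domains in $\R^d$ nothing is lost. In infinite dimensions,
Bogachev, Pilipenko and Shaposhnikov \cite[Theorem~2.4]{BPS} constructed a
convex $H$-open set~$V$, as well as a convex compact set, on which for each
$p\in[1,\infty)$ some function from $W^{p,1}(V,\gamma)$ is not the restriction
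of a function from $W^{p,1}(\gamma)$. They asked \cite[Remark~2.6]{BPS} for a
function that lies in all classes $W^{p,1}(V,\gamma)$ and does not extend even
to $W^{1,1}(\gamma)$, and suggested that it might be taken bounded. Hino
\cite{H} had shown that for $p=2$ the extendable functions are dense if $V$ is
$H$-open and $H$-convex. Recently Wang, Zhang and Zhao \cite{WZZ} proved that
the ball of $l^2$ admits a bounded extension operator. In \cite{WYZZZ} this
property is established for ellipsoids in $l^2$, by means of a reflection, and
disproved for the polydisc $\{x\in l^2\colon \sup_n|x_n|<1\}$. These results
concern extensions within one class. We know of no earlier theorem that extends
all Sobolev functions from a general open convex set, even with a loss.

In Sections 1 and 2 we prove such a theorem (Theorem~\ref{t-ext}). For every
$H$-open $H$-convex set $V$ there is one linear operator that extends functions
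from $W^{p,1}(V,\gamma)$, $p>1$, to functions with gradients in
$L^p(\log L)^{-p/2}$, hence of class $W^{q,1}(\gamma)$ for all $q<p$. So on
$H$-open sets the function asked for in \cite{BPS} does not exist. The same
construction gives extensions without loss from balls of $2$-smooth Banach
spaces, such as $L^q$ with $2\le q<\infty$ (Theorem~\ref{t-smooth}); the
Hilbert case is the one treated in \cite{WZZ}, \cite{WYZZZ}.

Sections 3 and 4 strengthen the two parts of \cite[Theorem~2.4]{BPS}.
Theorem~\ref{t-ball} shows that the entire logarithmic loss occurs on the unit
ball of $C[0,1]$ with the Wiener measure. This yields our main result,
Corollary~\ref{c-main}: for doubling Young functions $\Psi$ and~$\Phi$, the
Orlicz--Sobolev class $W^{\Psi,1}$ extends to $W^{\Phi,1}$ from all $H$-open
$H$-convex sets if and only if
$$
\Phi\bigl(t\sqrt{\log t}\bigr)=O(\Psi(t)),\quad t\to\infty .
$$
Theorem~\ref{t-compact} shows that on a convex compact set the bounded function
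suggested in \cite{BPS} does exist, with any prescribed integrability of the
gradient.

Several ideas are borrowed. Averaging over a segment whose length is
proportional to the distance to the domain goes back to Stein
\cite[Chapter~VI]{St}. Our segments lie on trajectories of a flow that replaces
the homotheties, which are singular for~$\gamma$ (Hino \cite{H} uses
finite-dimensional homotheties instead). The flow comes from Caffarelli's
contraction theorem \cite{Caf} and a computation of the kind used by
Cordero-Erausquin \cite{CE}; for optimal transport on the Wiener space see
\cite{FU}. The last example exploits the noise sensitivity, in the sense of
\cite{BKS}, of high-dimensional cubes. A cube was used in \cite{CLMN} to produce
a convex set of infinite perimeter.

Throughout, $\gamma$ is a centered Radon Gaussian measure on a locally convex
space~$X$. Its Cameron--Martin space $H$ is infinite-dimensional, with inner
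product $(\cdot,\cdot)$, norm $|\cdot|$ and an orthonormal basis $\{e_n\}$.
We write $\|\cdot\|_p$ for the norms of $L^p(\gamma)$ and $L^p(\gamma,H)$,
$\gamma_n$ for the standard Gaussian measure on~$\R^n$, and
$$
T_sf(x)=\int f\bigl(e^{-s}x+\sqrt{1-e^{-2s}}\,y\bigr)\,\gamma(dy)
$$
for the Ornstein--Uhlenbeck semigroup. By Tsirelson's theorem (see \cite{B}),
$\gamma$ is linearly isomorphic to the standard Gaussian product-measure
on~$\R^\infty$, for which $H=l^2$. The statements of Section~1 are invariant
under such isomorphisms, so we prove them for $X=\R^\infty$.

A set $V$ is $H$-open ($H$-convex) if $(V-x)\cap H$ is open (convex) in $H$ for
every~$x$. A mapping $F$ to $\R$ or $H$ is $H$-Lipschitzian with constant $L$ if
$|F(x+h)-F(x)|\le L|h|$ for all $x\in X$, $h\in H$. If such a mapping is
measurable, then $\exp(c|F|^2)\in L^1(\gamma)$ for some $c>0$ (see \cite{B}). Put
$$
\lip F(x)=\limsup_{|h|\to0}|F(x+h)-F(x)|/|h| .
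$$
The letters $c$, $C$ denote positive constants that may change from line to
line, and $\asymp$ denotes a two-sided estimate with such constants.

\section{Sobolev classes and flows on convex domains}

Let $\FC$ be the class of functions $f_0(l_1,\ldots,l_n)$ with
$f_0\in C_b^\infty(\R^n)$, $l_i\in X^*$, and let $\nabla$ be the gradient
along~$H$. For an $H$-convex Borel set $V$ of positive measure and
$1\le p<\infty$ we define $W^{p,1}(V,\gamma)$, as in \cite{BPS}, by completing
$\FC$ in the norm
$$
\|f\|_{p,1,V}=\|f\|_{L^p(V,\gamma)}+\|\nabla f\|_{L^p(V,\gamma)} .
$$
If $V=X$, then $V$ is omitted from the notation.

We say that a measurable function $f$ on $X$ \emph{has a gradient} if for each
$n$ it has a version that is locally absolutely continuous on the lines
$x+\R e_n$, and $\nabla f=\sum_n\partial_{e_n}f\,e_n$ belongs to $H$ a.e. It is
known (see \cite{B}, \cite[Section~1]{BPS}) that $W^{p,1}(\gamma)$ consists
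exactly of the functions in $L^p(\gamma)$ having a gradient in $L^p(\gamma,H)$.
By Rademacher's theorem on finite-dimensional sections, a Borel function $f$
that is locally Lipschitzian on every set $x+H$ has a gradient, and
$|\nabla f|\le\lip f$ a.e. Also, $\nabla f=0$ a.e. on $\{f=0\}$.

Let $\mathcal Y$ be the class of convex functions
$\Phi\colon[0,\infty)\to[0,\infty)$ that vanish exactly at $0$ and satisfy
$\Phi(2t)\le C\Phi(t)$. Since $t\Phi'(t)\le\Phi(2t)$, for all sufficiently
large $r$
\begin{equation}\label{e-young}
\Phi(t)/t\ \hbox{is nondecreasing},\qquad
\Phi(t)/t^r\ \hbox{decreases to }0 .
\end{equation}
For $\Phi\in\mathcal Y$ set
$$
W^{\Phi,1}(V,\gamma)=\Bigl\{f\in W^{1,1}(V,\gamma)\colon
\int_V\Phi(|f|+|\nabla f|)\,d\gamma<\infty\Bigr\},
$$
$$
\Phi^\sharp(t)=\Phi\bigl(t\sqrt{\log(e+t)}\bigr).
$$
The function $t\sqrt{\log(e+t)}$ belongs to $\mathcal Y$, hence so
does~$\Phi^\sharp$.

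\begin{lemma}\label{l-prod}
Let $\Phi\in\mathcal Y$, let $w\ge1$ be measurable and $H$-Lipschitzian, and
let $F\ge0$ satisfy $\Phi^\sharp(F)\in L^1(\gamma)$. Then
$\Phi(wF)\in L^1(\gamma)$.
\end{lemma}
\begin{proof}
Let $M\ge1$. At each point either $w\le M\sqrt{\log(e+F)}$ or
$F\le\exp(w^2/M^2)$. By \eqref{e-young},
$$
\Phi(wF)\le M^r\Phi^\sharp(F)+\Phi(1)w^r\exp(rw^2/M^2),
$$
and the last term is integrable for large~$M$.
\end{proof}

\begin{definition}
A Borel mapping $b\colon X\to H$ is called an admissible field if it is
$H$-Lipschitzian with constant $1$ and there is $\kappa\ge0$ such that
$$
\int(\nabla\varphi,b)\,d\gamma\le\kappa\int\varphi\,d\gamma
\quad\hbox{for all nonnegative }\varphi\in\FC .
$$
\end{definition}

For such a field the equation $\frac{d}{dt}S_tx=b(S_tx)$, $S_0x=x$, has a
unique solution in $x+H$ for all $t\in\R$. The mappings $S_t$ form a group, and
Picard's iterations show that $S_tx$ is Borel in $(t,x)$. By Gronwall's
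inequality, for $t\ge0$
\begin{equation}\label{e-gron}
|S_t(x+h)-S_tx|\le e^t|h|,\qquad |b(S_tx)|\le e^t|b(x)| .
\end{equation}

We shall use the following observation twice. Suppose that Borel mappings
$b_n\colon X\to H$ are $H$-Lipschitzian with constant $1$ and converge a.e.
Then they converge on an $H$-invariant Borel set of full measure. Indeed, take
the set of all $x$ such that they converge at $x+h$ for every $h$ from a
countable dense set $H_0\subset H$. It has full measure by the Cameron--Martin
theorem and is $H$-invariant by equicontinuity.

The next estimate is of a well-known type (cf.\ \cite{AF}).

\begin{lemma}\label{l-flow}
If $b$ is admissible, then for all $t\ge0$ and all Borel $F\ge0$
\begin{equation}\label{e-comp}
\int F(S_tx)\,\gamma(dx)\le e^{\kappa t}\int F\,d\gamma .
\end{equation}
\end{lemma}
\begin{proof}
Take the first $n$ components of $b$, integrate them in the variables
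$x_{n+1},x_{n+2},\ldots$, and apply $e^{-1/n}T_{1/n}$. This gives smooth
$1$-Lipschitzian fields $b_n$ on $\R^n$ that converge to $b$ in
$L^2(\gamma,H)$. For nonnegative $\varphi\in C_b^\infty(\R^n)$ we have
$$
\int(\nabla\varphi,b_n)\,d\gamma=\int(\nabla T_{1/n}\varphi,b)\,d\gamma
\le\kappa\int\varphi\,d\gamma ,
$$
that is, $\dv b_n(x)-(x,b_n(x))\ge-\kappa$. By Liouville's formula,
\eqref{e-comp} holds for the flow $S^n_t$ of~$b_n$. Passing to a subsequence,
we may assume that for almost every $x$ we have $b_n\to b$ on $x+H$, uniformly
on compact sets. For such~$x$
$$
|S^n_tx-S_tx|\le e^t\int_0^t|b_n(S_sx)-b(S_sx)|\,ds\to0 .
$$
Hence \eqref{e-comp} holds for bounded continuous $F\ge0$, and therefore for
all Borel $F\ge0$.
\end{proof}

We need the following form of Caffarelli's theorem \cite{Caf} (see also
\cite{CE}). For every nonempty open convex set $K\subset\R^n$ there is a
$1$-Lipschitzian mapping~$U$, the gradient of a convex function, that takes
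$\gamma_n$ to $\gamma_n(\,\cdot\cap K)/\gamma_n(K)$. By the change of variables
formula of \cite{Mc}, almost everywhere
\begin{equation}\label{e-MA}
\gamma_n(K)\,e^{-|x|^2/2}=e^{-|U(x)|^2/2}\det DU(x).
\end{equation}

\begin{proposition}\label{p-field}
Let $V$ be an $H$-open $H$-convex Borel set of positive measure. There exist a
Borel $H$-Lipschitzian function~$u$, convex on every set $x+H$, and an
admissible field $b$ such that $V$ coincides with $\{u<0\}$ outside an
$H$-invariant set of measure zero,
\begin{equation}\label{e-in}
u(x+b(x))\le-1\quad\hbox{for all }x,
\end{equation}
and for all nonnegative $\varphi\in W^{2,1}(\gamma)$
\begin{equation}\label{e-div}
\int(\nabla\varphi,b)\,d\gamma+\frac12\int\varphi|b|^2\,d\gamma
\le\kappa\int\varphi\,d\gamma .
\end{equation}
\end{proposition}
\begin{proof}
Put
$$
d_1(x)=\inf\{|h|\colon x+h\in V\},\qquad d_2(x)=\inf\{|h|\colon x+h\notin V\}.
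$$
An open convex set in $H$ and its complement both lie in the closures of their
interiors. So the infima can be taken over~$H_0$, and $d_1$, $d_2$ are Borel.
The sets $\{d_i<\infty\}$ are $H$-invariant, hence of measure $0$ or~$1$, and
the first one has measure~$1$. If $d_2=\infty$ a.e., we take $u=-2$, $b=0$.
Otherwise let $u=M(d_1-d_2)$ where both functions are finite and $u=0$
elsewhere. The signed distance to a nonempty proper open convex subset of $H$
is convex, $1$-Lipschitzian, and negative exactly on that subset. Thus $u$ has
the stated properties. We fix $M$ so large that $\gamma(u<-1)>0$ and define
$\kappa$ by $2e^{-\kappa}=\gamma(u<-1)$.

Integrating $u$ in $x_{n+1},x_{n+2},\ldots$ we obtain convex Lipschitzian
functions $u_n$ on~$\R^n$ that converge to $u$ in $L^2(\gamma)$ and a.e. For
large $n$ the set $K_n=\{u_n<-1\}$ has measure at least~$e^{-\kappa}$. Let
$U_n$ be the corresponding Caffarelli mapping and $b_n(x)=U_n(x)-x$. Since
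$0\le DU_n\le I$, the field $b_n$ is $1$-Lipschitzian. From \eqref{e-MA} and
the inequality $\log\det DU_n\le{\rm trace}\,(DU_n-I)$ we get
$$
\dv b_n(x)-(x,b_n(x))\ge\tfrac12|b_n(x)|^2-\kappa\quad\hbox{a.e.}
$$
Regard $b_n$ as a field on~$X$. Integration by parts gives \eqref{e-div} for
$b_n$ and nonnegative $\varphi\in\FC$. In particular, $\|b_n\|_2^2\le2\kappa$.
Moreover,
$$
u(x+b_n(x))\le-1+\delta_n(x)\ \hbox{ a.e.},\qquad
\delta_n(x):=|u-u_n|(x+b_n(x)).
$$
The image of $\gamma$ under $x\mapsto x+b_n(x)$ is at most $e^\kappa\gamma$,
so $\|\delta_n\|_2\to0$.

By the Banach--Saks theorem, some sequence of convex combinations of the pairs
$(b_n,\delta_n)$ converges in $L^2$ and a.e. to a pair $(b,0)$. By the
observation above we can choose $b$ Borel and $H$-Lipschitzian with
constant~$1$. The left-hand sides of \eqref{e-in} and \eqref{e-div} are convex
in~$b$. Hence \eqref{e-in} holds a.e., and \eqref{e-div} holds for nonnegative
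$\varphi\in\FC$, which are dense among the nonnegative functions in
$W^{2,1}(\gamma)$. The function $u(x+b(x))$ is continuous along~$H$. Using
$H_0$ again, we see that \eqref{e-in} holds on an $H$-invariant Borel set of
full measure. Outside this set we redefine $u=-2$, $b=0$.
\end{proof}

\section{Extensions of Gaussian Sobolev functions}

Let $b$ be an admissible field with flow~$S_t$. Let $\tau\colon X\to[0,1]$ be a
Borel function, locally Lipschitzian on every set $x+H$, such that
$\lip\tau\le\sigma$ for some $\sigma\in\bigcap_{p<\infty}L^p(\gamma)$ and
\begin{equation}\label{e-tau}
\tau(S_tx)\le(\tau(x)-t)^+\quad\hbox{whenever }\tau(x)<1,\ t\ge0 .
\end{equation}
Define
$$
Af(x)=I_{\{\tau<1\}}(x)\int_2^3f(S_{s\tau(x)}x)\,ds,\qquad Ef=(1-\tau)Af .
$$
Clearly, $Ef=f$ on $\{\tau=0\}$.

\begin{lemma}\label{l-op}
For every Borel function $F\ge0$ one has
\begin{equation}\label{e-A}
\int AF\,d\gamma\le(1+3e^{3\kappa}\log2)\int_{\{\tau=0\}}F\,d\gamma .
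\end{equation}
If $f\in\FC$, then $Ef\in W^{p,1}(\gamma)$ for all $p<\infty$ and a.e.
\begin{equation}\label{e-grad}
|\nabla Ef|\le e^3(1+3\sigma|b|)\,A|\nabla f|+\sigma A|f| .
\end{equation}
\end{lemma}
\begin{proof}
For $y\in X$ let
$$
J(y)=\{t>0\colon\ 0<\tau(S_{-t}y)<1,\ \tau(S_{-t}y)\le t/2\}.
$$
If $J(y)$ is not empty, then $\tau(y)=0$ by \eqref{e-tau}. If $t_1<t_2$ belong
to $J(y)$, then \eqref{e-tau} at the point $S_{-t_2}y$ gives
$$
0<\tau(S_{-t_1}y)\le\bigl(t_2/2-(t_2-t_1)\bigr)^+ ,
$$
so $t_2<2t_1$. Therefore $\int_{J(y)}t^{-1}dt\le\log2$. Substituting
$t=s\tau(x)$, noting that $1/\tau(x)\le3/t$, and applying \eqref{e-comp}, we
obtain
\begin{align*}
\int_{\{\tau>0\}}AF\,d\gamma
&\le\int_0^3\frac3t\int I_{J(S_tx)}(t)F(S_tx)\,\gamma(dx)\,dt\\
&\le3e^{3\kappa}\int F(y)\int_{J(y)}\frac{dt}t\,\gamma(dy).
\end{align*}
This proves \eqref{e-A}.

By \eqref{e-gron}, for $t,t'\in[0,3]$ we have
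$$
|S_{t'}(x+h)-S_tx|\le e^3|h|+e^3|b(x)|\,|t'-t| .
$$
Hence for $f\in\FC$ the bounded function
$g(x)=\int_2^3f(S_{s\tau(x)}x)\,ds$ is locally Lipschitzian on every set $x+H$,
and by Fatou's lemma
$$
\lip g(x)\le e^3\bigl(1+3\sigma(x)|b(x)|\bigr)
\int_2^3|\nabla f|(S_{s\tau(x)}x)\,ds .
$$
It follows that $Ef=(1-\tau)g$ is in all $W^{p,1}(\gamma)$ and satisfies
\eqref{e-grad} on $\{\tau<1\}$. On $\{\tau=1\}$ we have $Ef=0$, so
$\nabla Ef=0$ a.e. there.
\end{proof}

By \eqref{e-A}, the operators $A$ and $E$ are well defined on equivalence
classes of integrable functions on $\{\tau=0\}$. Jensen's inequality gives
$\Phi(AF)\le A(\Phi(F))$ for $\Phi\in\mathcal Y$. In particular, $A$ and $E$
are bounded from $L^p(\{\tau=0\},\gamma)$ to $L^p(\gamma)$ uniformly in~$p$.

\begin{theorem}\label{t-ext}
Let $V$ be an $H$-open $H$-convex Borel set of positive measure. There exist a
linear operator $E\colon L^1(V,\gamma)\to L^1(\gamma)$ with $Ef=f$ a.e.
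on~$V$, a Borel $H$-Lipschitzian function $w\ge1$ and a number $C$ with the
following properties.

{\rm(i)} If $1\le p<\infty$ and $f\in W^{p,1}(V,\gamma)$, then $Ef$ has a
gradient and
$$
\|Ef\|_p+\|w^{-1}\nabla Ef\|_p\le C\|f\|_{p,1,V}.
$$
In particular, $E$ is bounded from $W^{p,1}(V,\gamma)$ to $W^{q,1}(\gamma)$
if $1\le q<p$.

{\rm(ii)} For every $\Phi\in\mathcal Y$ the operator $E$ takes
$W^{\Phi^\sharp,1}(V,\gamma)$ to $W^{\Phi,1}(\gamma)$.
\end{theorem}
\begin{proof}
Take $u$ and $b$ from Proposition~\ref{p-field}. By convexity and
\eqref{e-in}, as $\delta\downarrow0$,
$$
u(S_\delta y)=u(y+\delta b(y))+o(\delta)\le u(y)-\delta(1+u(y))+o(\delta).
$$
Since $u(S_tx)$ is locally Lipschitzian in $t$, this yields
\begin{equation}\label{e-decay}
1+u(S_tx)\le e^{-t}(1+u(x)),\quad t\ge0 .
\end{equation}
Thus the $H$-Lipschitzian function $\tau=\min(1,\log(1+u^+))$ satisfies
\eqref{e-tau}, and $\sigma$ can be taken constant.

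Let $Z=\{u=0\}$. The Borel sets $S_t(Z)$, $0\le t\le1$, are pairwise disjoint
by \eqref{e-decay}, and $\gamma(S_t(Z))\ge e^{-\kappa}\gamma(Z)$ by
\eqref{e-comp}. Hence $\gamma(Z)=0$, so $\{\tau=0\}$ coincides with $V$ up to
a set of measure zero. Put $w=1+|b|$. For $f\in\FC$, Lemma~\ref{l-op} gives
\begin{equation}\label{e-point}
|Ef|+|\nabla Ef|\le Cw\,A(|f|+|\nabla f|)\quad\hbox{a.e.}
\end{equation}

Now let $f_n\in\FC$ converge to $f$ in $W^{1,1}(V,\gamma)$. Then $Ef_n\to Ef$
in $L^1(\gamma)$. By \eqref{e-point} and \eqref{e-A}, the sequence
$w^{-1}\nabla Ef_n$ is Cauchy in $L^1(\gamma,H)$. Since $|\nabla w|\le1$, the
functions $w^{-1}Ef_n$ converge to $g=w^{-1}Ef$ in $W^{1,1}(\gamma)$.
Therefore $Ef=wg$ has the gradient $w\nabla g+g\nabla w$, which is the limit in
measure of $\nabla Ef_n$. So \eqref{e-point} holds for all
$f\in W^{1,1}(V,\gamma)$.

The estimate in (i) follows from \eqref{e-point} and the boundedness of $A$ and
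$E$ in~$L^p$. The second claim in (i) follows by H\"older's inequality, since
$w$ has all moments. If $f\in W^{\Phi^\sharp,1}(V,\gamma)$ and
$F=A(|f|+|\nabla f|)$, then $\Phi^\sharp(F)$ is integrable by Jensen's
inequality and \eqref{e-A}. By Lemma~\ref{l-prod} and \eqref{e-point}, the
function $\Phi(|Ef|+|\nabla Ef|)$ is integrable. In particular,
$Ef\in W^{1,1}(\gamma)$, and (ii) is proved.
\end{proof}

The loss comes from the factor $\sigma|b|$ in \eqref{e-grad}. For a smooth ball
one can move along the normals, and then this factor is bounded. We call a
Banach space $2$-smooth if the square of its norm has a Lipschitzian Fr\'echet
derivative. Hilbert spaces and the spaces $L^q$ with $2\le q<\infty$ have this
property.

\begin{theorem}\label{t-smooth}
Let $V$ be the open unit ball of a separable $2$-smooth Banach space $X$ with a
centered Gaussian measure~$\gamma$. There is a linear extension operator that
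is bounded from $W^{p,1}(V,\gamma)$ to $W^{p,1}(\gamma)$ for every
$p\in[1,\infty)$.
\end{theorem}
\begin{proof}
Passing to the support of $\gamma$, we may assume that $H$ is dense in~$X$.
Let $G(x)=\|x\|^2$. Then $\nabla G$ is $H$-Lipschitzian with some constant~$L$,
and $\nabla G(x)\ne0$ for $x\ne0$. Put $b=-\nabla G/L$. The estimate
$G(x+y)\le G(x)+G'(x)y+C\|y\|^2$ gives $T_sG\le G+Cs$. Hence for nonnegative
$\varphi\in\FC$
$$
-\int(\nabla\varphi,\nabla G)\,d\gamma
=\lim_{s\to0}\frac1s\int\varphi\,(T_sG-G)\,d\gamma\le C\int\varphi\,d\gamma ,
$$
so $b$ is admissible. Along its flow we have $\frac{d}{dt}G=-L|b|^2$ and
$\bigl|\frac{d}{dt}|b|\bigr|\le|b|$. As in the previous proof, it follows that
$\gamma(G=1)=0$. Put $\tau=0$ on $V$ and
$$
\tau=\min\Bigl(1,\frac{3(G-1)}{L|b|^2}\Bigr)\quad\hbox{outside }V .
$$
While $0<\tau<1$, we have $\frac{d}{dt}\tau\le-3+2\tau\le-1$ along the flow,
and the flow does not leave $\{G\le1\}$. This gives \eqref{e-tau}. In addition,
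$\lip\tau\le\sigma:=5|b|^{-1}I_{\{G\ge1\}}$.

Let $b_0$ be the field given by Proposition~\ref{p-field} for the ball
$\{G<e^{-8}\}$, and let $w=1+|b_0|$. By convexity,
\begin{equation}\label{e-b0}
(\nabla G(x),b_0(x))\le G(x+b_0(x))-G(x)\le e^{-8}-G(x)\quad\hbox{a.e.}
\end{equation}
Hence $|b|^{-1}\le Cw$ a.e. on $\{G\ge e^{-6}\}$. In particular, $\sigma$ has
all moments, and Lemma~\ref{l-op} applies. Since $G\ge0$, we have
$|\nabla G|^2\le2LG$, whence $G(S_tx)\ge e^{-2t}G(x)$. Thus for $x\notin V$ and
$0\le t\le3$ we have $G(S_tx)\ge e^{-6}$ and $\sigma(x)\le5e^3/|b(S_tx)|$.
Now \eqref{e-grad} yields
$$
|\nabla Ef|\le C\,A(|\nabla f|+w|f|),\quad f\in\FC .
$$

It remains to show that $\|wf\|_{L^p(V,\gamma)}\le C\|f\|_{p,1,V}$. Apply
\eqref{e-div} to the field $b_0$ and the function
$$
\varphi=|f|^pw^{p-2}\min\bigl(1,k(1-G)^+\bigr),\quad k\ge2 .
$$
By \eqref{e-b0}, the derivative of the last factor makes a nonnegative
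contribution to $(\nabla\varphi,b_0)$, which can be dropped. Letting
$k\to\infty$ and using that $w^2\le2+2|b_0|^2$ and $|\nabla w|\le1\le w$, we
obtain
$$
\int_V(w|f|)^p\,d\gamma\le C\int_V(w|f|)^{p-1}(|f|+|\nabla f|)\,d\gamma .
$$
H\"older's inequality completes the proof.
\end{proof}

\section{Functions without extensions on the ball of the Wiener space}

In this section $\gamma$ is the Wiener measure on $C[0,1]$, so that
$|h|=\|h'\|_{L^2}$, and $B=\{x\colon\max_t|x(t)|<1\}$. A path in $B$ that
crosses almost all of $(-1,1)$ in a short time $\eps$ lies near an edge of $B$
with an angle of order~$\sqrt\eps$. We use paths that make many such crossings.

Fix an integer $d\ge2$; the constants below may depend on it. Let
$\ell=1/(2d)$ and $t_j=(2j-1)\ell$, $j=1,\ldots,d$. For $0<\eps\le\ell/2$ and
$i\in\{4,5\}$ put
$$
\Delta_j^\eps(x)=x(t_j+\eps)-x(t_j),\qquad
m(\eps)=\bigl(\eps^{7/2}e^{-2/\eps}\bigr)^d,
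$$
$$
B_{\eps,i}=\{x\in B\colon\ \Delta_j^\eps(x)>2-i\eps,\ j=1,\ldots,d\}.
$$
Note that $|\nabla\Delta_j^\eps|=\sqrt\eps$.

\begin{lemma}\label{l-meas}
One has $\gamma(B_{\eps,4})\asymp\gamma(B_{\eps,5})\asymp m(\eps)$ uniformly
in~$\eps$.
\end{lemma}
\begin{proof}
Let $q_t(a,a')$ be the transition density of the Brownian motion killed on
leaving $(-1,1)$. It is classical (intrinsic ultracontractivity, see \cite{DS})
that
$$
q_t(a,a')\asymp(1-|a|)(1-|a'|),\quad a,a'\in(-1,1),\ \ell/2\le t\le1 .
$$
By the Markov property, $\gamma(B_{\eps,i})$ is the integral of
$$
q_\ell(0,a_1)\,q_{\ell-\eps}(a_d',a)
\prod_{j=1}^{d-1}q_{2\ell-\eps}(a_j',a_{j+1})\ \prod_{j=1}^dq_\eps(a_j,a_j')
$$
over $|a|<1$ and $a_j=-1+\eps\xi_j$, $a_j'=1-\eps\eta_j$ with
$\xi_j,\eta_j>0$, $\xi_j+\eta_j<i$. Here
$da_j\,da_j'=\eps^2d\xi_j\,d\eta_j$, and the factors before the last product
are together comparable to $\prod_{j}\eps^2\xi_j\eta_j$.

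The factor $q_\eps(a_j,a_j')$ equals the free transition density, which is
comparable to $\eps^{-1/2}e^{-2/\eps}$, times the probability that the
corresponding Brownian bridge stays in $(-1,1)$. This bridge reaches the level
$\pm1$ with probability $\exp(-2(1\mp a_j)(1\mp a_j')/\eps)$. So for
$\xi_j,\eta_j\in(1,2)$ it stays in $(-1,1)$ with probability at least
$1-2e^{-2}$. Both the upper and the lower bounds follow.
\end{proof}

\begin{lemma}\label{l-cap}
Let $1<r<d$ and $\lambda>0$. Suppose that $g\in W^{1,1}(\gamma)$ and
$g\ge\lambda\eps$ a.e. on $B_{\eps,4}$. Then, with $F=|g|+|\nabla g|$,
$$
\gamma(B_{\eps,4})\le C(d,r)\int\min\bigl(F/\lambda,(F/\lambda)^r\bigr)\,d\gamma .
$$
\end{lemma}
\begin{proof}
The functions $h_j(t)=(1-|t-t_j|/\ell)^+$ are orthogonal in~$H$. Write
$x=y+\sum_jz_jh_j$, where
$$
z_j=x(t_j)-\tfrac12\bigl(x(t_j-\ell)+x(t_j+\ell)\bigr).
$$
Then $z=(z_1,\ldots,z_d)$ is a nondegenerate Gaussian vector independent
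of~$y$. For $x\in B$ it lies in the cube $Q=(-2,2)^d$, on which its density is
comparable to~$1$.

Fix $y$ and let $D\subset Q$ be the corresponding section of $B_{\eps,4}$.
For $z\in D$ we have $-1<y(t_j)+z_j<-1+4\eps$, so the Lebesgue measure $|D|$ is
at most $(4\eps)^d$. For $v\ge0$ let
$\mathcal Rv(z)=\int_Qv(z')|z-z'|^{1-d}\,dz'$. Then
\begin{equation}\label{e-riesz}
\int_D\mathcal Rv\,dz\le C\eps\int_Qv\,dz,\qquad
\int_D(\mathcal Rv)^r\,dz\le C\eps^r\int_Qv^r\,dz .
\end{equation}
The first estimate holds because $\int_D|z-z'|^{1-d}dz\le C|D|^{1/d}$. The
second follows from H\"older's inequality and the boundedness of $\mathcal R$
from $L^r$ to $L^{dr/(d-r)}$, see \cite[Chapter~V]{St}.

For almost every $y$ the function $g$, as a function of $z$, belongs to
$W^{1,1}(Q)$. Hence $|g|\le C\,\mathcal RF$ a.e. on~$Q$, by the standard bound
for the deviation of a function from its mean \cite[Lemma~7.16]{GT}. So at
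almost every point of $D$ one of the functions
$\mathcal R(FI_{\{F>\lambda\}})$ and $\mathcal R(FI_{\{F\le\lambda\}})$ is at
least $c\lambda\eps$. Chebyshev's inequality and \eqref{e-riesz} give
$$
|D|\le C\int_{Q\cap\{F>\lambda\}}F/\lambda\,dz
+C\int_{Q\cap\{F\le\lambda\}}(F/\lambda)^r\,dz .
$$
It remains to integrate in~$y$.
\end{proof}

\begin{theorem}\label{t-ball}
Let $\Phi,\Psi\in\mathcal Y$ and
$\liminf_{t\to\infty}\Psi(t)/\Phi^\sharp(t)=0$. Then there is a function
$f\in W^{\Psi,1}(B,\gamma)$ that has no extension of class
$W^{\Phi,1}(\gamma)$. If $t^p=O(\Psi(t))$ as $t\to\infty$, then also
$f\in W^{p,1}(B,\gamma)$.
\end{theorem}
\begin{proof}
Take $r>1$ for which $\Phi$ satisfies \eqref{e-young}, and fix $d>r$. Choose
numbers $s_k\ge1$ with $s_{k+1}\ge2s_k$ and
$\Psi(s_k)\le2^{-k}\Phi^\sharp(s_k)$. If $s_1$ is large enough, we can define
$\eps_k\in(0,\ell/2]$ by
$$
m(\eps_k)\,\Phi^\sharp(s_k)=1 .
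$$
Then $\eps_k\to0$ and $\Phi(1)s_k\le1/m(\eps_k)\le e^{6d/\eps_k}$, so that
$\log(e+s_k)\le C/\eps_k$. Hence the numbers $\lambda_k=s_k/\sqrt{\eps_k}$ tend
to infinity and satisfy
\begin{equation}\label{e-lam}
m(\eps_k)\Phi(\lambda_k)\ge c\,m(\eps_k)\Phi^\sharp(s_k)=c .
\end{equation}

Let $\chi$ be a smooth function with values in $[0,1]$, equal to $1$ on
$(-\infty,4]$ and to $0$ on $[5,\infty)$. Set
$$
f_k=s_k\sqrt{\eps_k}\,\prod_{j=1}^d
\chi\Bigl(\frac{2-\Delta_j^{\eps_k}}{\eps_k}\Bigr)\in\FC,\qquad
f=\sum_{k=1}^\infty f_k .
$$
On $B$ we have $|f_k|+|\nabla f_k|\le Cs_kI_{B_{\eps_k,5}}$. If
$t^p=O(\Psi(t))$, which is always true for $p=1$, then Lemma~\ref{l-meas} gives
$\|f_k\|_{p,1,B}^p\le C\Psi(s_k)m(\eps_k)\le C2^{-k}$, and the series converges
in $W^{p,1}(B,\gamma)$. A continuous path belongs to only finitely many sets
$B_{\eps_k,5}$, and $s_1+\cdots+s_k\le2s_k$. Therefore
$$
\int_B\Psi(|f|+|\nabla f|)\,d\gamma
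\le\sum_k\Psi(2Cs_k)\gamma(B_{\eps_k,5})<\infty .
$$

Suppose that $g\in W^{\Phi,1}(\gamma)$ extends~$f$. Then
$g\ge f_k=\lambda_k\eps_k$ a.e. on $B_{\eps_k,4}$. By \eqref{e-lam} and the two
lemmas, with $F=|g|+|\nabla g|$, for all~$k$
$$
\int\Phi(\lambda_k)\min\bigl(F/\lambda_k,(F/\lambda_k)^r\bigr)\,d\gamma\ge c>0 .
$$
By \eqref{e-young}, the integrand does not exceed $\Phi(F)$ and tends to zero
a.e. This contradicts the dominated convergence theorem.
\end{proof}

Theorems \ref{t-ext} and \ref{t-ball} together give the main result.

\begin{corollary}\label{c-main}
For $\Phi,\Psi\in\mathcal Y$ the following conditions are equivalent{\rm:}

{\rm(a)} for every $\gamma$ and every $H$-open $H$-convex Borel set $V$ of
positive measure, each function in $W^{\Psi,1}(V,\gamma)$ has an extension in
$W^{\Phi,1}(\gamma)${\rm;}

{\rm(b)} the same holds for the Wiener measure and the unit ball of
$C[0,1]${\rm;}

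{\rm(c)} $\Phi(t\sqrt{\log t})=O(\Psi(t))$ as $t\to\infty$.
\end{corollary}

\begin{example}
\rm
Write $F\in L^p(\log L)^\alpha$ if $|F|^p\log^\alpha(e+|F|)$ is integrable.
The functions $\Phi$ and $\Psi$ below are specified for large $t$ and continued
linearly to the origin.

Let $p>1$. Theorem~\ref{t-ext} with $\Phi(t)=t^p(\log t)^{-p/2}$ shows that
every $f\in W^{p,1}(V,\gamma)$ has a Sobolev extension with gradient in
$L^p(\log L)^{-p/2}$. Multiplying this $\Phi$ by $\log\log t$ and applying
Theorem~\ref{t-ball} with $\Psi(t)=t^p$, we obtain $f\in W^{p,1}(B,\gamma)$
such that no extension $g\in W^{1,1}(\gamma)$ has
$|g|+|\nabla g|\in L^p(\log L)^{-\alpha}$ with $\alpha<p/2$.

Let $p\ge1$ and $\Phi(t)=t^p$. If $f\in W^{p,1}(V,\gamma)$ and
$|f|+|\nabla f|\in L^p(\log L)^{p/2}$, then $f$ extends to $W^{p,1}(\gamma)$.
Taking $\Psi(t)=t^p(\log t)^{p/2}/\log\log t$, we obtain
$f\in W^{p,1}(B,\gamma)$ that has no such extension, although
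$|f|+|\nabla f|\in L^p(\log L)^\alpha$ for all $\alpha<p/2$.
\end{example}

\section{Sobolev functions without BV extensions}

We now drop the assumption of $H$-openness. Functions with bounded gradients
still extend, see \cite[Proposition~2.2]{BPS}. We show that no integrability
condition on the gradient can replace boundedness.

In this section $\gamma$ is the standard Gaussian product-measure
on~$\R^\infty$. Fix a continuous increasing function $\Psi$ on $[0,\infty)$
with $\Psi(0)=0$, of arbitrary growth, and a positive function $\omega$ on
$(0,1]$ with $\omega(s)\to0$ as $s\to0$. If $T_s'$ is the Ornstein--Uhlenbeck
semigroup acting in only some of the variables, then the Hermite expansion
shows that
\begin{equation}\label{e-part}
\|g-T_s'g\|_2\le\|g-T_sg\|_2 .
\end{equation}

\begin{lemma}\label{l-block}
For every $\eta\in(0,1)$ there exist $N$, a symmetric convex compact set $K$ in
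the space $\R\times\R^N$ of points $(t,z)$, and $\phi\in C_0^\infty(\R)$ such
that
\begin{equation}\label{e-block}
|\phi|\le\eta,\quad\gamma_{1+N}(K)>1-\eta,\quad
\int_K\Psi(|\phi'(t)|/\eta)\,d\gamma_{1+N}<\eta ,
\end{equation}
and no function $g$ equal to $\phi(t)$ a.e. on $K$ satisfies
\begin{equation}\label{e-mod}
\|g\|_2\le1/\eta,\qquad\|g-T_sg\|_2\le\omega(s)/\eta\quad
\hbox{for all }s\in(0,1].
\end{equation}
\end{lemma}
\begin{proof}
Choose $a$ with $\gamma_1([-a,a])>1-\eta$, a nonzero function
$\chi\in C_0^\infty((a,\infty))$ with $|\chi|\le1$, and $s_0$ with
$\omega(s_0)/\eta<\eta\|\chi\|_2/2$. As $k\to\infty$, the functions
$\eta\chi(t)\sin kt$ converge weakly to zero in $L^2(\gamma_1)$, and their
norms tend to $\eta\|\chi\|_2/\sqrt2$. Since $T_{s_0}$ is compact on
$L^2(\gamma_1)$, one of them, which we take for~$\phi$, satisfies
\begin{equation}\label{e-osc}
\|\phi-T_{s_0}\phi\|_2>\omega(s_0)/\eta .
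\end{equation}
Let $\alpha(t)=\exp(-e^{L(|t|-a)})$, where $L>0$ is so large that
$$
\int\alpha\,d\gamma_1>1-\eta,\qquad
\int\Psi(|\phi'|/\eta)\,\alpha\,d\gamma_1<\eta .
$$
Let $\xi$ be a standard Gaussian variable. For $N\ge2$ define $R_N$ by
$P(|\xi|>R_N)=1/N$, and put
$$
r_N(t)=R_N-\frac{L(|t|-a)}{R_N},\qquad
Q_{N,t}=\{z\in\R^N\colon\max_i|z_i|\le r_N(t)\}.
$$
The set $K_N=\{(t,z)\colon z\in Q_{N,t}\}$ is symmetric, convex and compact.
The asymptotics of the Gaussian tail gives
$NP(|\xi|>r_N(t))\to e^{L(|t|-a)}$. Hence
$\alpha_N(t):=\gamma_N(Q_{N,t})\to\alpha(t)$ for every~$t$, and $K_N$ satisfies
\eqref{e-block} for all large~$N$.

Fix $t$ and $s>0$. Let $\xi,\xi'$ be jointly Gaussian standard variables with
correlation $\rho=e^{-2s}<1$, and write $r=r_N(t)$. Then
$$
\|T_sI_{Q_{N,t}}\|_{L^2(\gamma_N)}^2=
\bigl(1-2P(|\xi|>r)+P(|\xi|>r,|\xi'|>r)\bigr)^N .
$$
The last event implies that $|\xi+\xi'|>2r$ or $|\xi-\xi'|>2r$. For large $N$
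its probability is therefore at most $4\exp(-r^2/(1+\rho))=o(1/N)$. So the
right-hand side tends to $\alpha(t)^2$, which means that
$$
\delta_N(s,t):=\|T_sI_{Q_{N,t}}-\alpha_N(t)\|_{L^2(\gamma_N)}\to0 .
$$
Note also that $\delta_N\le1$.

Suppose that for infinitely many $N$ there is a function $g_N$ that equals
$\phi(t)$ a.e. on $K_N$ and satisfies \eqref{e-mod}. Let $\bar g_N(t)$ be its
integral in~$z$, and let $T_s'$ act in~$z$. For almost all~$t$
\begin{multline*}
\alpha_N(t)\bigl(\phi(t)-\bar g_N(t)\bigr)
=\int(g_N-T_s'g_N)I_{Q_{N,t}}\,d\gamma_N\\
+\int g_N\bigl(T_sI_{Q_{N,t}}-\alpha_N(t)\bigr)\,d\gamma_N .
\end{multline*}
By \eqref{e-part} and \eqref{e-mod},
$$
\int\alpha_N|\phi-\bar g_N|\,d\gamma_1\le
\eta^{-1}\bigl(\omega(s)+\|\delta_N(s,\cdot)\|_{L^2(\gamma_1)}\bigr).
$$
Letting first $N\to\infty$ and then $s\to0$, we see that the left-hand side
tends to zero. Since $\alpha_N\to\alpha>0$, the functions $\bar g_N$ converge
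to $\phi$ in measure. They are bounded in $L^2(\gamma_1)$, so they also
converge weakly. Integration in $z$ commutes with~$T_{s_0}$, hence
$\|\bar g_N-T_{s_0}\bar g_N\|_2\le\omega(s_0)/\eta$. In the limit this
contradicts \eqref{e-osc}. Thus we can take $K=K_N$ with $N$ large.
\end{proof}

We use two known facts about the class $BV(\gamma)\supset W^{1,1}(\gamma)$.
Each of its elements is the limit in $L^1(\gamma)$ of a sequence bounded in
$W^{1,1}(\gamma)$, see \cite{FH}, \cite{AMMP}. For $v\in W^{1,1}(\gamma)$ one
has (see \cite{Led}, \cite{AMMP})
\begin{equation}\label{e-led}
\|v-T_sv\|_1\le C\sqrt s\,\|\nabla v\|_1 .
\end{equation}

\begin{theorem}\label{t-compact}
There exist a symmetric convex compact set $K\subset\R^\infty$ with
$\gamma(K)\ge1/2$ and a bounded continuous function $f$ on $K$ such that
$$
f\in\bigcap_{p<\infty}W^{p,1}(K,\gamma),\qquad
\int_K\Psi(|\nabla f|)\,d\gamma<\infty ,
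$$
and $f$ has no extension in $BV(\gamma)$, in particular none in
$W^{1,1}(\gamma)$. Moreover, every extension $g\in L^2(\gamma)$ of $f$ satisfies
\begin{equation}\label{e-rough}
\sup_{0<s\le1}\|g-T_sg\|_2/\omega(s)=\infty .
\end{equation}
\end{theorem}
\begin{proof}
Enlarging $\Psi$ and $\omega$, we may assume that $\Psi(t)\ge e^t-1$ and
$\omega(s)\ge s^{1/4}$. Apply Lemma~\ref{l-block} with $\eta_m=2^{-m-1}$,
$m\ge1$, and denote the resulting objects by $N_m$, $K^{(m)}$, $\phi_m$.
Identify $\R^\infty$ with the product of the spaces $\R\times\R^{N_m}$, with
variables $(t_m,z_m)$, and set
$$
K=\prod_{m=1}^\infty K^{(m)},\qquad f=\sum_{m=1}^\infty\phi_m(t_m).
$$
Then $\gamma(K)\ge1/2$, the series converges uniformly, and $|f|\le1/2$. Since
$t^p\le C(p)\Psi(t)$, by \eqref{e-block} the series converges in every
$W^{p,1}(K,\gamma)$. We have $|\nabla f|\le\sup_m|\phi_m'(t_m)|/\eta_m$, so the
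function $\Psi(|\nabla f|)\le\sum_m\Psi(|\phi_m'(t_m)|/\eta_m)$ is integrable
over~$K$.

Suppose that an extension $g$ satisfies $\|g\|_2\le M$ and
$\|g-T_sg\|_2\le M\omega(s)$ for all $s\in(0,1]$. Let $g_m(t_m,z_m)$ be the
mean value of $g-\sum_{j\ne m}\phi_j(t_j)$ in the remaining variables over the
set $\prod_{j\ne m}K^{(j)}$, whose measure is at least~$1/2$. Then
$g_m=\phi_m(t_m)$ a.e. on~$K^{(m)}$. The subtracted sum contributes only a
constant to~$g_m$, so by \eqref{e-part}
$$
\|g_m\|_2\le2M+1,\qquad\|g_m-T_sg_m\|_2\le2M\omega(s).
$$
For large $m$ this contradicts Lemma~\ref{l-block}. Thus \eqref{e-rough} holds.

Finally, suppose that $f$ has an extension in $BV(\gamma)$. Its truncation $g$
at the levels $\pm1$ is again an extension, and it is again the limit in
$L^1(\gamma)$ of a sequence bounded in $W^{1,1}(\gamma)$. By \eqref{e-led},
$$
\|g-T_sg\|_2^2\le2\|g-T_sg\|_1\le C\sqrt s\le C\omega(s)^2 ,
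$$
which contradicts \eqref{e-rough}.
\end{proof}

\begin{remark}
{\rm
For the Wiener measure, the ball of $L^q[0,1]$ admits extensions without loss
if $2\le q<\infty$, while for $q=\infty$ the loss is the largest possible for
an open convex set. For $1\le q<2$ Theorem~\ref{t-ext} applies, but we do not
know whether any loss occurs.
}\end{remark}

\begin{thebibliography}{99}

\bibitem{AF} L.~Ambrosio, A.~Figalli, On flows associated to Sobolev vector
fields in Wiener spaces: an approach \`a la DiPerna--Lions, J. Funct. Anal. 256
(2009), 179--214.

\bibitem{AMMP} L.~Ambrosio, M.~Miranda Jr., S.~Maniglia, D.~Pallara, BV
functions in abstract Wiener spaces, J. Funct. Anal. 258 (2010), 785--813.

\bibitem{BKS} I.~Benjamini, G.~Kalai, O.~Schramm, Noise sensitivity of Boolean
functions and applications to percolation, Publ. Math. IH\'ES 90 (1999), 5--43.

\bibitem{B} V.I.~Bogachev, Gaussian measures, Amer. Math. Soc., Providence, 1998.

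\bibitem{BPS} V.I.~Bogachev, A.Yu.~Pilipenko, A.V.~Shaposhnikov, Sobolev
functions on infinite-dimensional domains, J. Math. Anal. Appl. 419 (2014),
1023--1044; arXiv:1309.5475.

\bibitem{Caf} L.A.~Caffarelli, Monotonicity properties of optimal
transportation and the FKG and related inequalities, Comm. Math. Phys. 214
(2000), 547--563.

\bibitem{CLMN} V.~Caselles, A.~Lunardi, M.~Miranda Jr., M.~Novaga, Perimeter of
sublevel sets in infinite dimensional spaces, Adv. Calc. Var. 5 (2012), 59--76.

\bibitem{CE} D.~Cordero-Erausquin, Some applications of mass transport to
Gaussian-type inequalities, Arch. Ration. Mech. Anal. 161 (2002), 257--269.

\bibitem{DS} E.B.~Davies, B.~Simon, Ultracontractivity and the heat kernel for
Schr\"odinger operators and Dirichlet Laplacians, J. Funct. Anal. 59 (1984),
335--395.

\bibitem{FU} D.~Feyel, A.S.~\"Ust\"unel, Monge--Kantorovitch measure
transportation and Monge--Amp\`ere equation on Wiener space, Probab. Theory
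Related Fields 128 (2004), 347--385.

\bibitem{FH} M.~Fukushima, M.~Hino, On the space of BV functions and a related
stochastic calculus in infinite dimensions, J. Funct. Anal. 183 (2001), 245--268.

\bibitem{GT} D.~Gilbarg, N.S.~Trudinger, Elliptic partial differential
equations of second order, 2nd ed., Springer, Berlin, 1983.

\bibitem{H} M.~Hino, Dirichlet spaces on $H$-convex sets in Wiener space,
Bull. Sci. Math. 135 (2011), 667--683.

\bibitem{Led} M.~Ledoux, Semigroup proofs of the isoperimetric inequality in
Euclidean and Gauss space, Bull. Sci. Math. 118 (1994), 485--510.

\bibitem{Mc} R.J.~McCann, A convexity principle for interacting gases,
Adv. Math. 128 (1997), 153--179.

\bibitem{St} E.M.~Stein, Singular integrals and differentiability properties of
functions, Princeton Univ. Press, Princeton, 1970.

\bibitem{WYZZZ} Z.~Wang, J.~Yu, F.~Zhang, X.~Zhang, S.~Zhao, Sobolev spaces in
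infinite dimensions, arXiv:2602.04136 (2026).

\bibitem{WZZ} Z.~Wang, X.~Zhang, S.~Zhao, Extension of Sobolev functions on
balls in infinite dimensions, arXiv:2606.06229 (2026).

\end{thebibliography}

\end{document}
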